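\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\newcommand{\tg}{\widetilde g}
\newcommand{\ev}{_{\mathrm{even}}}
\newcommand{\ec}{\varepsilon}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}\ }

\begin{document}
\title{Quadrangular embeddings of dense graphs and a refinement of the
Even Map Color Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu et al.\ found the least genus, orientable and nonorientable, of an
embedding of $K_n$ whose faces all have even degree, or all have degree
at least $4$. We determine these parameters for every large $n$-vertex
graph in which any two vertices have at least $n^{49/50}$ common
neighbors: they equal the bounds given by Euler's formula. In particular
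this holds when the minimum degree is at least $(n+n^{49/50})/2$, whereas
minimum degree $n/2$ is not enough. The bipartite case gives the exact
genus of dense random bipartite graphs. We also show that $K_n$ has
$n^{\Theta(n^2)}$ nonisomorphic quadrangular embeddings for all large
admissible $n$, and we sharpen the Even Map Color Theorem by taking the
clique number into account.
\end{abstract}

\section{Main results}\label{sec:main}

All graphs are finite and simple. We write $S_h$ and $N_k$ for the closed
surfaces with $h$ handles and with $k$ crosscaps, and $\ec(\Sigma)$ for
the Euler characteristic of $\Sigma$. Following Liu et al.\ \cite{L}, let
$g_4(G)$ be the least $h$ such that $G$ has a cellular embedding in $S_h$
with no face of degree less than $4$. Let $g\ev(G)$ be the least $h$ such
that $G$ has a cellular embedding in $S_h$ with no face of odd degree.
The nonorientable analogs are $\tg_4(G)$ and $\tg\ev(G)$. Euler's formula
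bounds all four parameters from below
\cite[Observations 1.1, 3.2, 3.3]{L}.

\begin{obs}\label{obs:euler}
Let $G$ be connected, with $n$ vertices, $m$ edges and minimum degree at
least $2$. Suppose $G$ is embedded in $\Sigma$, not necessarily
cellularly, and all face degrees are even, or all are at least $4$. Then
$m\le 2n-2\ec(\Sigma)$, and equality holds precisely when the embedding
is quadrangular.
\end{obs}

The main theorems of \cite{L} say that complete graphs attain the
resulting bounds, with two small exceptions. We show that for large
graphs a much weaker hypothesis suffices. The \emph{sides} of a connected
graph $G$ are its two color classes if $G$ is bipartite; otherwise $V(G)$
is the only side. Let $\delta_2(G)$ be the minimum of $|N(u)\cap N(v)|$
over all vertices $u,v$ in a common side, allowing $u=v$. There is an
absolute constant $n_0$ for which the next two theorems hold. Undefined
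terms are explained in Section~\ref{sec:prelim}.

\begin{thm}\label{thm:ori}
Let $G$ be a connected graph with $n\ge n_0$ vertices, $m$ edges and
$\delta_2(G)\ge n^{49/50}$. Then
\[ g_4(G)=g\ev(G)=1+\left\lceil\frac{m-2n}{4}\right\rceil . \]
This value is attained by a face-simple embedding that is quadrangular if
$m\equiv 2n\pmod 4$, and otherwise has only $C_4$-faces apart from one
$C_6$-, $C_8$- or $C_{10}$-face.
\end{thm}

\begin{thm}\label{thm:non}
Under the same hypotheses,
\[ \tg_4(G)=\tg\ev(G)=2+\left\lceil\frac{m-2n}{2}\right\rceil . \]
This value is attained by a face-simple embedding that is quadrangular if
$m$ is even, and otherwise has only $C_4$-faces apart from one
$C_6$-face.
\end{thm}

Taking $G=K_n$ gives \cite[Theorems 1.2 and 1.3]{L} for large $n$. Two
other cases are worth stating separately.

\begin{corollary}\label{cor:deg}
(a) The conclusions of Theorems \ref{thm:ori} and \ref{thm:non} hold for
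every graph with $n\ge n_0$ vertices and minimum degree at least
$(n+n^{49/50})/2$. For every even $n\ge16$, both fail for some graph of
minimum degree $n/2$.

(b) If $G$ in Theorems \ref{thm:ori} and \ref{thm:non} is bipartite, the
formulas give its ordinary orientable and nonorientable genus. With
probability tending to $1$, this applies to the random bipartite graph
with two classes of size $N$ and edge probability $p\ge 2N^{-1/100}$.
\end{corollary}

The construction yields many embeddings. The following answers, for large
$n$, the question about counting embeddings of $K_n$ raised in
\cite[Section 8]{L}.

\begin{thm}\label{thm:count}
Fix $\alpha>0$. If $G$ is connected with $n$ vertices, $m$ edges and
$\delta_2(G)\ge\alpha n$, then each of Theorems \ref{thm:ori} and
\ref{thm:non} is realized by at least $n^{(1/2-o(1))m}$ nonisomorphic
embeddings. For $K_n$ this number is $n^{(1/4-o(1))n^2}$.
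\end{thm}

For $\ec(\Sigma)\le-4$, the Even Map Color Theorem \cite{Hu,L} states
that the largest chromatic number of a graph with an even-faced embedding
in $\Sigma$ is
$H\ev(\Sigma)=\lfloor(5+\sqrt{25-16\ec(\Sigma)})/2\rfloor$. Put
\[ H'(\Sigma)=\left\lfloor\frac{1+\sqrt{65-16\ec(\Sigma)}}{2}\right\rfloor . \]
For these surfaces $H'(\Sigma)$ is $H\ev(\Sigma)-1$ or $H\ev(\Sigma)-2$.
Only a clique can force more than $H'(\Sigma)$ colors.

\begin{thm}\label{thm:color}
If $\ec(\Sigma)\le-4$ and $G$ has a (not necessarily cellular) even-faced
embedding in $\Sigma$, then $\chi(G)\le\max\{\omega(G),H'(\Sigma)\}$,
where $\omega$ is the clique number. For all but finitely many $\Sigma$,
some such graph has $\omega(G)<\chi(G)=H'(\Sigma)$.
\end{thm}

Earlier work is reviewed in Section~\ref{sec:backgd}, and tools are
collected in Section~\ref{sec:prelim}. The construction occupies
Sections \ref{sec:diag} and \ref{sec:absorb}. In Section~\ref{sec:genus}
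we deduce the genus formulas, Corollary~\ref{cor:deg} and
Theorem~\ref{thm:count}. Coloring is treated in Section~\ref{sec:color},
and Section~\ref{sec:concl} lists what remains open.

\section{Background}\label{sec:backgd}

Hartsfield and Ringel \cite{HR1,HR2} began the study of quadrangular
embeddings of complete graphs. Liu et al.\ \cite{L} completed it as
follows.

\begin{thm}[\cite{L}]
For $n\ge4$ we have $g_4(K_n)=g\ev(K_n)=1+\lceil n(n-5)/8\rceil$ and
$\tg_4(K_n)=\tg\ev(K_n)=2+\lceil n(n-5)/4\rceil$, except that
$g\ev(K_6)=3$ and $\tg_4(K_5)=\tg\ev(K_5)=3$.
\end{thm}

Later, Liu, Ellingham and Ye \cite{LEY} showed that for each $t\le n-4$
allowed by Euler's formula, apart from the nonorientable case of $K_5$,
\emph{some} graph obtained from $K_n$ by deleting $t$ edges has a
quadrangular embedding. Abusaif, Singh and Sun \cite{AbSS} gave a
face-simple version. For large $n$, Corollary~\ref{cor:deg}(a) allows an
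\emph{arbitrary} set of deleted edges, with up to $(1/2-o(1))n$ of them
at each vertex.

The other exact results known to us concern graphs with special
structure. They include compositions $G[\overline{K_2}]$ \cite{Wh,Cr} and
$G[K_4]$ \cite{L}, complete bipartite graphs \cite{R1,R2}, and complete
bipartite graphs minus a matching \cite{MPP,SS}. Hartsfield outlined a
nonorientable construction for complete multipartite graphs (see
\cite{LEY}). Recently Metzger and Ulrigg \cite{MU} constructed regular
bipartite quadrangulations for all admissible orders and degrees $d\ge4$.
They asked which structural conditions guarantee an orientable
quadrangulation of a given graph. Theorem~\ref{thm:ori} supplies one. For
dense graphs without special structure, and for random bipartite graphs,
Jing and Mohar \cite{JM1,JM2} found the genus up to a factor $1+o(1)$.
Their results on random graphs also cover much smaller densities than
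ours.

Korzhik \cite{Ko} constructed superexponentially many quadrangular
embeddings of $K_{8s+5}$. We know of no earlier bound of the form
$n^{\Omega(n^2)}$ for quadrangular embeddings. Theorem~\ref{thm:color} is
the even-faced counterpart of work of Dirac \cite{Di}, \v{S}krekovski
\cite{Sk} and Sun \cite{Su} on the Heawood bound. Its extremal graph, the
join of a clique and a $5$-cycle, also appears in \cite{Sk,Su}.

Our proof builds on two known ideas. The first is Hartsfield's diagonal
technique, as developed in \cite{LEY}, in which edges are added along
handles between faces with prescribed diagonals. Lemma~\ref{lem:attach}
generalizes her handle addition of Type I. The second is absorption, used
for edge decompositions by Barber, K\"uhn, Lo and Osthus \cite{BKLO}
among others: one reserves edges in advance to deal with whatever a
greedy procedure leaves over. The new ingredients are an initial
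embedding with an arbitrary sparse set of diagonals, and a small
quadrangulation of the sphere that absorbs two leftover paths.

\section{Preliminaries}\label{sec:prelim}

\subsection{Graph embeddings}

Outside Section~\ref{sec:color}, embeddings are cellular. During a
construction we allow the surface to be disconnected, and call it
orientable if every component is. A \emph{$C_p$-face} is bounded by a
$p$-cycle. An embedding is \emph{quadrangular} if all its faces are
$C_4$-faces, \emph{even-faced} if all have even degree, and
\emph{face-simple} if no two have more than one edge in common. Our
embedded graphs are simple with minimum degree at least $2$, so every
face of degree $4$ is a $C_4$-face.

The neighbors of the vertices in a side $X$ lie in a single side, denoted
$X^\circ$. Suppose that, in a spanning subgraph of $G$, any two vertices
from the same side of $G$ have a common neighbor. Then the subgraph is
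connected and has the same sides as $G$. We use this without comment.

\subsection{Diagonals and patches}

The \emph{diagonals} of a face $(usvt)$ are the unordered pairs $uv$ and
$st$. An embedding \emph{carries} a set $D$ of pairs of vertices if the
pairs can be assigned to distinct $C_4$-faces, each pair being a diagonal
of its face. We always keep one such assignment in mind, and call the
other faces \emph{spare}. A \emph{patch} $(\Psi,M)$ is an embedding
$\Psi$ of a graph $F$ with $\delta(F)\ge2$, together with a partition $M$
of $V(F)$ into pairs that $\Psi$ carries. These are the diagonal sets and
perfect diagonal sets of \cite{LEY}.

\begin{lemma}\label{lem:attach}
Let $H$ be a spanning subgraph of $G$ with $\delta(H)\ge2$, and let
$\Phi$ be an embedding of $H$ carrying $D$. Let $(\Psi,M)$ be a patch
with graph $F$. Suppose the homomorphism $\varphi:F\to G-E(H)$ is
injective on edges and sends each pair of $M$ to a pair of $D$. Then
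$H\cup\varphi(F)$ has an embedding $\Phi'$ carrying $D$ such that
\begin{itemize}
\item[(a)] $\Phi'$ is orientable if and only if $\Phi$ and $\Psi$ both
are;
\item[(b)] the spare faces of $\Phi$ and $\Psi$ become spare faces of
$\Phi'$, and all other faces of $\Phi'$ have degree $4$.
\end{itemize}
\end{lemma}

\begin{proof}
Start with the disjoint union of $\Phi$ and $\Psi$, and treat the pairs
of $M$ one at a time. Let $u'v'\in M$ have image $uv\in D$, and let
$(usvt)$ and $(u's'v't')$ be the faces currently assigned to $uv$ and
$u'v'$. Connect these faces by a tube, draw disjoint arcs $uu'$ and $vv'$
along it, and contract the arcs. We glue the tube so that the two faces
are replaced by
\begin{equation}\label{eq:join}
(u\,s\,v\,t')\qquad\text{and}\qquad(u\,s'\,v\,t).
\end{equation}
Assign either of them to $uv$. This step identifies $u'$ with $u$ and
$v'$ with $v$, and changes no other face. The graph stays simple because
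it maps to $G$ injectively on edges. When all pairs have been treated,
the graph is $H\cup\varphi(F)$ and (b) holds.

If $\Phi$ and $\Psi$ are oriented, list each face in its positive
direction. The faces \eqref{eq:join} traverse the same directed edges as
the faces they replace, so the result is oriented. Conversely, adding
tubes to a nonorientable surface leaves it nonorientable.
\end{proof}

We call this operation \emph{attaching} the patch. The set $D$ is still
carried afterwards, so a diagonal can be used any number of times.

For a pair $Z=\{z,z'\}$ and $r\ge2$, the \emph{book}
$B(Z;v_1,\dots,v_r)$ is the embedding of $K_{2,r}$ in the sphere with
faces $(zv_iz'v_{i+1})$, subscripts taken modulo $r$. When $r$ is even it
is a patch. We assign $v_1v_2,v_3v_4,\dots,v_{r-1}v_r$ to the faces
having these diagonals, and assign $Z$ to $(zv_rz'v_1)$. The case $r=2$
shows that every $4$-cycle, with its two diagonals, is a patch. The case
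$r=4$ has a spare face with diagonal $v_2v_3$, which gives the following.

\begin{obs}\label{obs:book}
If an embedding carries $D\supseteq\{Z,v_1v_2,v_3v_4\}$, then after
attaching $B(Z;v_1,v_2,v_3,v_4)$ it carries $D\cup\{v_2v_3\}$.
\end{obs}

\subsection{Selection and concentration}

Haxell \cite{Ha} proved that if the vertices of a graph of maximum degree
at most $\Delta$ are partitioned into classes of size at least $2\Delta$,
then some independent set meets every class. Applying this to the graph
of conflicts between options gives the form we need.

\begin{lemma}\label{lem:select}
Suppose each of finitely many tasks has a set of options, and each option
uses at most $s$ resources. Suppose each resource is used by at most
$\Lambda$ options, counted over all tasks. If every task has at least
$2s\Lambda$ options, then one option can be chosen for each task so that
no resource is used twice.
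\end{lemma}

We use Chernoff's bound and the following standard inequality.

\begin{lemma}\label{lem:azuma}
Order each of several disjoint finite sets uniformly and independently at
random. Let $Y$ depend only on the entries in $r$ prescribed positions,
and suppose that transposing two entries of one ordering changes $Y$ by
at most $K$. Then
$\Pr(|Y-\mathbb EY|\ge t)\le2\exp(-t^2/(2rK^2))$.
\end{lemma}

\begin{proof}
Reveal the $r$ entries in turn. A transposition matches the completions
for any two possible values of the next entry. So the martingale
differences are at most $K$, and Azuma's inequality applies.
\end{proof}

In Sections \ref{sec:diag}--\ref{sec:genus} we fix $c$ with
$0<c\le1/50$ and put
\[ \eta=n^{-c},\qquad b=\lceil\eta^{-25}\rceil\le\sqrt n+1 . \]
We assume $n$ is large in terms of $c$, and asymptotic notation refers to
$n\to\infty$. Note that
\begin{equation}\label{eq:param}
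\eta^{20}n\ge n^{3/5},\quad \eta^{40}n\ge n^{1/5},\quad
\eta^{12}\sqrt b\to\infty,\quad b^{-1/3}=o(\eta^6),\quad b=o(\eta^6n).
\end{equation}

\section{Embeddings with prescribed diagonals}\label{sec:diag}

We first show that any sparse set of pairs is carried by an embedding of
a sparse spanning subgraph.

\begin{lemma}\label{lem:start}
Let $G$ be a connected $n$-vertex graph with $\delta_2(G)\ge\eta n/30$.
Let $D$ be a set of pairs, each contained in a side, with no vertex in
more than $10\sqrt n$ pairs. Then $G$ has a spanning subgraph $H$, with
$\delta(H)\ge2$ and $O(n+|D|)$ edges, that has an orientable quadrangular
embedding carrying $D$.
\end{lemma}

\begin{proof}
For each side of odd size, choose a copy of $K_{2,3}$ whose three
vertices of degree $2$ lie in that side. If there are two copies, take
them disjoint. Call the remaining vertices \emph{free}. Each side has an
even number of free vertices. Order them at random and pair the first
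with the second, the third with the fourth, and so on. Let $P$ be the set
of all pairs obtained.

Let $v,v',w,w'$ be vertices of one side, not necessarily distinct. A
\emph{route} for them is a sequence $(Z_1,Q_1,Z_0,Q_2,Z_2)$ of disjoint
pairs of free vertices, avoiding $v,v',w,w'$, such that consecutive pairs
are completely joined and
\[ Z_1\subseteq N(v)\cap N(v'),\quad Z_0\subseteq N(v)\cap N(w),\quad
Z_2\subseteq N(w)\cap N(w'). \]
Put $\rho=\eta/30$. There are at least $\rho^5n^5$ walks
$z_1q_1z_0q_2z_2$ with $z_1,z_0,z_2$ in these three sets, as we see by
choosing the $z_i$ first. By the Cauchy--Schwarz inequality, at least
$\rho^{10}n^8$ ordered pairs of such walks agree in $(q_1,q_2)$. A second
application, now fixing the six vertices $z$, gives at least
$\rho^{20}n^{10}$ sequences of ten vertices with all the adjacencies of a
route. Only $O(n^9)$ of them repeat a vertex or use a forbidden one.
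Hence there are $\Omega(\eta^{20}n^{10})$ routes.

A given route has all five pairs in $P$ with probability at least
$n^{-5}$. A transposition changes the number of such routes by $O(n^4)$.
By Lemma~\ref{lem:azuma}, this number is at least half its mean with
probability $1-\exp(-\Omega(\eta^{40}n))$. So we can fix $P$ such that
every quadruple $(v,v',w,w')$ has $\Omega(\eta^{20}n^5)$ routes in $P^5$.

In particular, each pair of $P$ is completely joined to
$\Omega(\eta^{20}n)$ others. Let each pair in turn choose one of these,
always one that has been chosen least often so far. This defines a graph
on $P$ with no isolated vertex and with maximum degree $O(\eta^{-20})$. A
minimal spanning subgraph without isolated vertices is a forest of stars.
A star with center $Z$ and $r$ leaves gives a book on $K_{2,2r}$ that
carries $Z$ and those $r$ pairs. Each chosen $K_{2,3}$, embedded as
$B(Z;v_1,v_2,v_3)$, carries $\{Z,v_1v_2,v_1v_3\}$.

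Together these books form an orientable quadrangular embedding $\Phi_0$
of a spanning subgraph $H_0$, with $O(n)$ edges and maximum degree
$O(\eta^{-20})$. Give each vertex $v$ a \emph{mate} $v'$ such that $vv'$
is one of the pairs carried. No vertex is the mate of more than two
vertices.

We apply Lemma~\ref{lem:select} with the pairs $vw\in D$ as tasks and the
edges of $G$ as resources. An option for $vw$ is a route in $P^5$ for
$(v,v',w,w')$, where $v'$ and $w'$ are the mates. Writing
$Q_i=\{q_i,q_i'\}$ in the order fixed above, the option uses the $24$
distinct edges of
\begin{equation}\label{eq:books}
B(Z_1;v',v,q_1,q_1'),\quad B(Z_2;w',w,q_2,q_2'),\quad
B(Z_0;q_1,v,w,q_2).
\end{equation}
Each of these edges either joins two pairs of the route, or joins one of
$v,v',w,w'$ to a pair of the route. Prescribing the edge fixes two of the
five pairs in the first case, and one in the second. So for each task
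only $O(\eta^{-20}n^4)=o(\eta^{20}n^5)$ options use an edge of $H_0$, and
we discard these. For the same reason, a given edge is used by
$O(|D|n^3+\sqrt n\,n^4)=O(n^{9/2})$ options in total. As
$\eta^{20}n^5\ge n^{23/5}$, we can choose edge-disjoint options for all
tasks.

Starting from $\Phi_0$, attach the three books \eqref{eq:books} for each
$vw\in D$, in the order shown. By Observation~\ref{obs:book} they add
$vq_1$, then $wq_2$, and then $vw$ to the set of pairs carried.
\end{proof}

\section{Embeddings from absorption}\label{sec:absorb}

This section contains the main construction.

\begin{prop}\label{prop:main}
Let $G$ be a connected graph with $n$ vertices, $m\equiv2n\pmod4$ edges
and $\delta_2(G)\ge\eta n/2$. Let $M_0$ be a set of disjoint pairs, each
contained in a side. Then $G$ has an orientable quadrangular embedding
carrying $M_0$.
\end{prop}

We will cut the vertex set into blocks and arrange for all pairs within a
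block to be diagonals. Most edges then fall into $4$-cycles that can be
attached directly. The rest are split into paths of length $2$, which are
attached two at a time with the help of reserved edges.

\begin{proof}
\textbf{Step 1: directions.}
Independently for each edge, color it gray with probability $1/3$, and
give it each of its two directions with probability $1/3$. For a vertex
set $S$, let $N^+(S)$ and $N^-(S)$ be its sets of common out-neighbors
and common in-neighbors. By Chernoff's bound we can fix an outcome in
which the gray graph has $\delta_2\ge\eta n/20$, and
\begin{equation}\label{eq:codeg}
|N^+(S)|,\ |N^-(S)|\ge\eta n/20
\end{equation}
whenever $S$ consists of one or two vertices of a side.

\step{Step 2: blocks and reserved edges.}
Each side has at least $\eta n/2>b$ vertices. Order each side at random,
and cut it at predetermined positions into consecutive \emph{blocks} of
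size between $b$ and $2b$. In each block pair the first vertex with the
second, the third with the fourth, and so on, leaving at most one vertex
over. Call these pairs \emph{spines}. There are at most $n/b$ blocks,
each with between $b/3$ and $b$ spines.

Let $A$ be a fixed subset of a side, and $W$ a block of that side. The
mean of $|A\cap W|$ is at least $b|A|/n$. The mean number of spines
contained in $A\cap W$ is at least $\frac b3(|A|/n)^2-1$. By
Lemma~\ref{lem:azuma}, each of these two variables is within $b^{2/3}$ of
its mean with probability $1-\exp(-\Omega(b^{1/3}))$. Fix orderings for
which this holds for all blocks and all sets $A=N^{\pm}(S)$, where $S$
consists of one, two or three vertices of a side.

For a spine $Z$ in a side $X$ and a block $U\subseteq X^\circ$, call
$N^+(Z)\cap U$ a \emph{cell} of $Z$. By \eqref{eq:codeg} it has at least
$\eta b/20-b^{2/3}\ge\eta b/40$ vertices. We make all cells even, as
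follows. For fixed blocks $W$ and $U$, run through the spines
$Z\subseteq W$. If $N^+(Z)\cap U$ is odd, remove from this cell a vertex
that has so far been removed least often for $(W,U)$. Each vertex is then
removed from cells of at most $40/\eta+1$ spines of $W$.

Let $L(Z)$ be the union of the resulting even cells of $Z$. For
$Z=\{z,z'\}$ and $v\in L(Z)$, the path $zvz'$ is called the \emph{page}
$(Z,v)$. Distinct pages are edge-disjoint, because a directed edge
$z\to v$ determines both $Z$ and $v$. If $S$ consists of one, two or
three vertices of a side $X$, and $W\subseteq X^\circ$ is a block, then
\begin{equation}\label{eq:spines}
\#\{\text{spines }Z\subseteq W: S\subseteq L(Z)\}\ \ge\
\frac b3\left(\frac{|N^-(S)|}{n}\right)^2-2b^{2/3}.
\end{equation}
Here we used $1+3(40/\eta+1)\le b^{2/3}$. Finally, fix in each cell an
involution $v\mapsto v^*$ without fixed points. It depends on the spine,
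which will be clear from the context.

\step{Step 3: the initial embedding.}
Call a path of length $2$ a \emph{cherry}, and its middle vertex the
\emph{center}. We set aside the following edge-disjoint gray subgraphs.
\begin{itemize}
\item[(i)] A connected spanning subgraph $T$ of maximum degree
$O(1/\eta)$. To get it, join every two consecutive vertices of a side
through a common gray neighbor, always one used least often so far.
\item[(ii)] Vertex-disjoint cherries, one centered in each block. Choose
the centers first and then the ends greedily; this is possible as
$n/b=o(\eta n)$.
\item[(iii)] A $6$-cycle, if $G$ is bipartite. Take three vertices of one
side and a different common neighbor for each two of them.
\end{itemize}
Their union has maximum degree $O(1/\eta)$, so the remaining gray graph
has $\delta_2\ge\eta n/30$.

Let $D$ consist of $M_0$ and all pairs whose vertices lie in one block or
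in two consecutive blocks of a side. Each vertex is in at most
$6b+1\le10\sqrt n$ pairs. Apply Lemma~\ref{lem:start} to the remaining
gray graph. It gives a spanning subgraph $H$ with $O(nb)$ edges, and an
orientable quadrangular embedding $\Phi$ of $H$ carrying $D$. The Euler
characteristic $n-|E(H)|/2$ is even, so $|E(H)|\equiv2n\equiv m\pmod4$.

\step{Step 4: squares and cherries.}
A \emph{square} is a $4$-cycle each of whose diagonals lies inside a
block. Consider the edges of $G$ that are not in $H$, not in a page, and
not in (i)--(iii). Remove from them a maximal family of edge-disjoint
squares, and let $J$ be the graph that remains.

For blocks $W$ and $U$, possibly equal, the edges of $J$ with one end in
$W$ and the other in $U$ contain no $4$-cycle. A graph without $4$-cycles
on $N$ vertices has minimum degree $d\le\sqrt N+1$, since
$N\binom d2\le\binom N2$. Repeatedly delete a vertex of minimum degree
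and direct its remaining edges toward it. Doing this for all $W$ and $U$
orients $J$ so that each vertex has $O(\sqrt b)$ in-neighbors in each
block. This orientation is unrelated to that of Step 1.

The number of pages is even. Hence the number of edges in $J$ and
(i)--(iii) together is divisible by $4$, and $|E(J\cup T)|$ is even.
Orient $T$ arbitrarily. An even number of vertices have odd out-degree in
$J\cup T$. Pair them up, and for each pair reverse all edges of a path in
$T$ joining them. Now every out-degree is even. Pairing the outgoing
edges at each vertex splits $J\cup T$ into cherries.

Add the cherries (ii). If $G$ is bipartite, also split the $6$-cycle into
three cherries, whose centers may be put in either side. The total number
of cherries is even, so we can make this choice such that each side
contains the centers of an even number. As $1/\eta\le\sqrt b$, these
cherries have the following property.
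\begin{itemize}
\item[$(\ast)$] For each block $W$, each vertex is an end of
$O(\sqrt b)$ cherries centered in $W$. In particular, $O(n\sqrt b)$
cherries are centered in $W$.
\end{itemize}
For each side, list the cherries centered there in the order of their
centers, and split the list into consecutive \emph{couples}. By (ii),
every block contains a center. So the two centers of a couple lie in the
same block or in consecutive blocks.

\step{Step 5: choosing pages.}
We apply Lemma~\ref{lem:select} with couples as tasks and pages as
resources. Consider a couple $y_1x_1y_1'$, $y_2x_2y_2'$, and let $W_i$ be
the block containing $x_i$. An option is a quadruple $(Z_1,Z_2,q,q')$
such that
\begin{itemize}
\item $Z_1\subseteq W_1$ and $Z_2\subseteq W_2$ are distinct spines;
\item $q$ and $q'$ are distinct vertices of one block, which contains
none of $y_1,y_1',y_2,y_2'$;
\item $\{y_i,y_i',q,q'\}\subseteq L(Z_i)$ for $i=1,2$.
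\end{itemize}
For each $i$ the option uses the four pages $(Z_i,v)$ with
$v\in\{y_i,y_i',q,q'\}$. If $y_i$ and $y_i'$ lie in different blocks, it
also uses $(Z_i,y_i^*)$ and $(Z_i,y_i'^*)$. Thus it uses at most $12$
pages, all distinct, and an even number from each cell.

To count options, let $A_i=N^-(\{y_i,y_i'\})$. For $q$ in the side of the
$y_i$, put $a_i(q)=|N^-(\{y_i,y_i',q\})|/n\le1$. By \eqref{eq:codeg},
\[ \sum_q a_1(q)a_2(q)
=\frac1{n^2}\sum_{u_1\in A_1}\sum_{u_2\in A_2}|N^+(\{u_1,u_2\})|
\ge\left(\frac\eta{20}\right)^3n . \]
The Cauchy--Schwarz inequality gives
$\sum_q a_1(q)^2a_2(q)^2\ge(\eta/20)^6n$.

Now count triples $(Z_1,Z_2,q)$ with $Z_i\subseteq W_i$ and
$\{y_i,y_i',q\}\subseteq L(Z_i)$ for $i=1,2$. For nonnegative reals we
have $(\beta-e)_+(\gamma-e)_+\ge\beta\gamma-e(\beta+\gamma)$. So by
\eqref{eq:spines} and \eqref{eq:param} the number of triples is at least
\[ \frac{b^2}9\sum_q a_1(q)^2a_2(q)^2-O(b^{5/3}n)=\Omega(\eta^6b^2n). \]
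Discard the $O(bn)$ triples with $Z_1=Z_2$, and the $O(b^3)$ triples in
which $q$ shares a block with one of $y_1,y_1',y_2,y_2'$. By
\eqref{eq:param}, $\Omega(\eta^6b^2n)$ triples remain.

Classify these by $Z_1$, $Z_2$ and the block of $q$. There are at most
$bn$ classes, and two distinct triples in one class give an option. Since
$\eta^6b\to\infty$, convexity shows that the couple has
\[ \Omega\bigl(bn\,(\eta^6b)^2\bigr)=\Omega(\eta^{12}b^3n) \]
options.

Next fix a page $(Z,v)$, with $Z$ in the block $W$. An option using it
has $Z_i=Z$ and $x_i\in W$ for some $i$. There are two possibilities.
\begin{itemize}
\item One of $v,v^*$ is $y_i$ or $y_i'$. By $(\ast)$ this happens for
$O(\sqrt b)$ couples. Each has $O(b\cdot n\cdot b)$ options with $Z_i=Z$.
\item The vertex $v$ is $q$ or $q'$. By $(\ast)$ there are $O(n\sqrt b)$
couples to consider. Each has $O(b\cdot b)$ such options.
\end{itemize}
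So each page is used by $O(b^{5/2}n)$ options. Since
$\eta^{12}\sqrt b\to\infty$, Lemma~\ref{lem:select} provides an option
for every couple, with no page used twice.

\step{Step 6: attaching everything.}
Take a couple and its chosen option, and write $Z_i=\{z_i,z_i'\}$. Treat
the twelve symbols in the sequence
\[ \{x_1\},\ \{y_1,y_1'\},\ \{z_1,z_1'\},\ \{q,q'\},\ \{z_2,z_2'\},\
\{y_2,y_2'\},\ \{x_2\} \]
as distinct vertices, and join consecutive sets completely. This graph
has $20$ edges. It has an embedding with the ten faces
\begin{gather*}
(y_ix_iy_i'z_i),\quad(y_ix_iy_i'z_i'),\quad(z_iy_iz_i'q),\quad
(z_iy_i'z_i'q')\qquad(i=1,2),\\
(qz_1q'z_2),\quad(qz_1'q'z_2').
\end{gather*}
Indeed, each edge lies in two of them, and at each vertex they close up
into a single cycle. The surface is a sphere, as $12-20+10=2$. Make the
assignments
\[ x_iz_i\mapsto(y_ix_iy_i'z_i),\qquad qq'\mapsto(qz_1q'z_2),\qquad
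z_1'z_2'\mapsto(qz_1'q'z_2'). \]
If $y_i$ and $y_i'$ lie in one block, assign $y_iy_i'$ to
$(y_ix_iy_i'z_i')$. Otherwise draw a new path $z_iy_i^*z_i'$ across
$(z_iy_iz_i'q)$, and a new path $z_iy_i'^*z_i'$ across $(z_iy_i'z_i'q')$.
Then assign $y_iy_i^*$ to $(z_iy_iz_i'y_i^*)$, and $y_i'y_i'^*$ to
$(z_iy_i'z_i'y_i'^*)$.

The result is an orientable quadrangular patch. Send each symbol to the
vertex of $G$ that it names. This maps the edges of the patch bijectively
onto the edges of the couple and of the pages used by the option. Every
assigned pair goes to two distinct vertices; in particular $x_i\ne z_i$,
since $x_iy_i$ and $z_iy_i$ are different edges. These two vertices lie
in one block, except that $z_1'$ and $z_2'$ may lie in consecutive
blocks. So every assigned pair goes to a pair of $D$. Attach the patches
of all couples to $\Phi$, using Lemma~\ref{lem:attach}.

Each cell still has an even number of unused pages. Pair them
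arbitrarily; each pair forms a square. Attach these squares and the
squares from Step 4. Every edge of $G$ is now embedded. The embedding is
orientable and quadrangular, and it carries $D\supseteq M_0$. Its surface
is connected because $G$ is.
\end{proof}

\section{Proof of the genus formulas}\label{sec:genus}

One further patch will provide the long face or the nonorientability,
where these are needed.

\begin{proof}[Proof of Theorems \ref{thm:ori} and \ref{thm:non}]
Take $c=1/50$. The lower bounds are Observation~\ref{obs:euler}, so it
remains to construct the embeddings.

Any embedding in which every vertex lies on a $C_4$-face can be extended
to a patch. For each original vertex $u$ in turn, choose an unassigned
face $(usvt)$, and draw a path $su^+t$ across it through a new vertex
$u^+$. Assign $uu^+$ to $(usu^+t)$. The vertices $s,v,t$ still lie on the
unassigned face $(u^+svt)$, so the process can continue. It adds two
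edges for each original vertex and preserves bipartiteness.

For $p\in\{6,8,10\}$, apply this to a $p$-cycle in the sphere with an
extra vertex joined to alternate vertices of the cycle. We get a patch
$\Theta_p$ with one $C_p$-face. All its other faces are $C_4$-faces, and
each of them contains a vertex off the $p$-cycle. The patches
$\Theta_6,\Theta_8,\Theta_{10}$ have $23$, $30$ and $37$ edges. Applying
the process to the quadrangular embedding of $K_{3,4}$ in $N_1$
\cite{R2} gives a nonorientable patch $\Pi$ with $26$ edges. Let
$(\Psi,M)$ be the disjoint union given by the following table, and let
$F$ be its graph.
\[
\begin{array}{c|cccc}
(m-2n)\bmod4&0&1&2&3\\ \hline
\text{orientable case}&\emptyset&\Theta_{10}&\Theta_8&\Theta_6\\
\text{nonorientable case}&2\Pi&\Pi\cup\Theta_6&\Pi&2\Pi\cup\Theta_6
\end{array}
\]
In each case $F$ is bipartite and $|E(F)|\equiv m-2n\pmod4$.

The graph $G$ contains a copy of $F$. A graph with no $K_{3,4}$ has
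$O(n^{5/3})$ edges \cite{KST}, while $m\ge n^{99/50}/2$, so $G$ has two
disjoint copies of $K_{3,4}$. The other vertices of $F$ can be ordered so
that each has at most two earlier neighbors, and those neighbors are
already joined by a path of even length. They can therefore be placed
greedily, using the bound on $\delta_2(G)$. Each pair of $M$ has a common
neighbor and so lies in a side.

By Proposition~\ref{prop:main}, $G-E(F)$ has an orientable quadrangular
embedding $\Phi$ carrying $M$. Attach $\Psi$. The resulting embedding of
$G$ has the required orientability and faces. If its largest face has
degree $p\in\{4,6,8,10\}$, then Euler's formula gives
$-2\ec=m-2n+(p-4)/2$. Here $(p-4)/2\le3$ in the orientable case and
$(p-4)/2\le1$ in the nonorientable case. Hence the genus is as claimed.

It remains to check face-simplicity. By \eqref{eq:join}, every face is a
face of $\Phi$, a spare face of $\Psi$, or a \emph{mixed} face. A mixed
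face consists of a $2$-edge path in $F$ and a $2$-edge path outside $F$,
whose common ends form a pair of $M$. No two faces share two adjacent
edges, because $\delta(G)\ge3$. A $C_4$-face sharing two disjoint edges
with the long face would be a face of $\Theta_p$ with all its vertices on
the $p$-cycle, and there is no such face.

The only remaining possibility is two faces $(uvwx)$ and $(uvxw)$,
sharing $uv$ and $wx$.
\begin{itemize}
\item If neither shared edge is in $F$, both faces belong to $\Phi$. They
cannot be oriented consistently, a contradiction.
\item If both shared edges are in $F$, both faces belong to $\Psi$. Then
$F$ contains $K_4$, although it is bipartite.
\item Otherwise both faces are mixed. By symmetry assume that the first
meets $F$ in the path $uvw$, so that $uw\in M$. The second meets $F$ in
$uvx$ or $wuv$, so $ux\in M$ or $wv\in M$. This is impossible, as the
pairs of $M$ are disjoint.\qedhere
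\end{itemize}
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:deg}]
(a) Any two vertices have at least $2\delta(G)-n\ge n^{49/50}$ common
neighbors. For the second statement, add a matching of one to four edges
inside one class of $K_{n/2,n/2}$, choosing its size so that
$m\equiv2n\pmod4$. The added edges lie on no $4$-cycle, so there is no
quadrangular embedding. By Observation~\ref{obs:euler}, neither formula
holds.

(b) Every embedding of a bipartite graph is even-faced. In the random
graph, two vertices of one class have on average at least $4N^{49/50}$
common neighbors. By Chernoff's bound, with probability tending to $1$
all such pairs have at least $(2N)^{49/50}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
Here $m\ge\alpha n^2/2$, and the construction works for every fixed
$c\le1/50$. The graph $H$ has $O(nb)$ edges, and by $(\ast)$ there are
$O(n^2/\sqrt b)$ couples. So the number of squares attached at the end of
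Step 6 is $s=(1/4-o(1))m$.

Let $t_d$ be the number of these squares having $d\in D$ as a diagonal,
so that $\sum_d t_d=2s$. When a square is attached at $d$, both faces in
\eqref{eq:join} have diagonal $d$, and we keep both for later use at $d$.
The $j$th square at $d$ then has a choice of $j$ faces. Different choices
put the new edges into different corners at a vertex of $d$. Later
attachments only insert further edges into the rotations. We therefore
obtain at least $\prod_d t_d!$ rotation systems for $G-E(F)$. By
convexity and the bound $|D|=O(nb)$,
\[ \log\prod_d t_d!\ \ge\ 2s\log\frac{2s}{e|D|}
\ \ge\ \Bigl(\frac12-o(1)\Bigr)(1-25c)\,m\log n . \]
Deleting the edges of $F$ from the final embedding recovers the rotation
system up to reflection. So each isomorphism class arises at most
$2\cdot n!=n^{o(m)}$ times. Since $c$ may be taken arbitrarily small, the
result follows.
\end{proof}

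\section{Refining the Even Map Color Theorem}\label{sec:color}

In this section embeddings need not be cellular. Deleting edges or
vertices from an even-faced embedding gives another one
\cite[Observation 5.3]{L}. We also need the following facts about
$k$-critical graphs with $k\ge4$. They are connected, have minimum degree
at least $k-1$, and never have exactly $k+1$ vertices. Moreover, Gallai
\cite{Ga} proved that one with $m$ edges and $n=k+p$ vertices, where
$2\le p\le k-1$, satisfies
\[ 2m\ge(k-1)n+p(k-p)-2 . \]

\begin{proof}[Proof of Theorem \ref{thm:color}]
By definition, $H'(\Sigma)$ is the largest integer $k$ with
\begin{equation}\label{eq:k}
k^2-k-16\le-4\ec(\Sigma),
\end{equation}
and $H'(\Sigma)\ge6$. Suppose $k=\chi(G)$ exceeds both $\omega(G)$ and
$H'(\Sigma)$, so that $k\ge7$. Take a $k$-critical subgraph, with $n=k+p$
vertices and $m$ edges. It is not $K_k$, so $p\ge2$. If $p\le k-1$,
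Gallai's bound gives
\[ 2m-4n\ge k^2-k-16+(p-2)(2k-p-7)\ge k^2-k-16 . \]
If $p\ge k$, the minimum degree gives $2m-4n\ge2k(k-5)\ge k^2-k-16$. In
both cases Observation~\ref{obs:euler} implies \eqref{eq:k}, a
contradiction.

For sharpness, let $k=H'(\Sigma)$ be large, and let $G$ be the join of
$K_{k-3}$ and $C_5$. Then $\chi(G)=k$, $\omega(G)=k-1$ and
$2m-4n=k^2-k-16$. By Corollary~\ref{cor:deg}(a) and \eqref{eq:k}, $G$ has
an even-faced embedding in a surface of the same orientability as
$\Sigma$ and of no larger genus. Add any missing handles or crosscaps
inside one face.
\end{proof}

\section{Conclusion}\label{sec:concl}

We close with three remarks on the limits of these results.

\smallskip\noindent
(1) We have not computed $n_0$. For small complete graphs the
constructions of \cite{L} are still needed. The exponent $49/50$ was
chosen for convenience, and we do not know the least value of $\delta_2$
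that suffices.

\smallskip\noindent
(2) Corollary~\ref{cor:deg}(a) determines the minimum degree threshold up
to an error of $O(n^{49/50})$. Is minimum degree $n/2+C$ enough, for some
constant $C$?

\smallskip\noindent
(3) A quadrangular embedding is determined by its $m/2$ faces, chosen
from fewer than $n^4$ cycles. So a graph with $m=\Theta(n^2)$ edges has
at most $n^{(1+o(1))m}$ such embeddings. The exponent in
Theorem~\ref{thm:count} is thus within a factor $2+o(1)$ of the truth in
the quadrangular cases. Its exact constant remains open, even for $K_n$.

\end{document}
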